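\documentclass[a4paper,12pt]{article}
\usepackage[british]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mpc}{Mp^{\mathrm{c}}}
\newcommand{\MUc}{MU^{\mathrm{c}}}
\newcommand{\Pol}{\mathcal{P}ol}
\newcommand{\Sq}{\mathcal{S}}

\begin{document}

\title{On the Kernels of Symplectic Dirac Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Cahen, Gutt,
La Fuente Gravy and Rawnsley: on a compact symplectic manifold, the
symplectic Dirac operator has a finite dimensional kernel on polynomial
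spinor fields of bounded degree. We use only the canonical commutation
relation, integration by parts and Parseval's identity. We need no
hypothesis on the torsion, and we treat the $J$-twisted operator and the
Dirac--Dolbeault operator $D'$ at the same time.
\end{abstract}

\tableofcontents

\section{Introduction}

This note belongs to the study of Dirac operators on a symplectic manifold
$(M,\omega)$; the definitions it needs are recalled below. Symplectic
spinors go back to Kostant \cite{Kostant}, and the Dirac operator $D$ acting
on them to K.~Habermann \cite{Habermann}. A positive compatible almost
complex structure $J$ yields a companion operator $D_J$, whose commutator
with $D$ has, up to a constant factor, the principal symbol of a Laplacian
\cite{Habermanns}. Cahen, Gutt and Rawnsley \cite{CGR} carried the theory
over from metaplectic structures to $\Mpc$-structures, and so to all
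symplectic manifolds. They also split $D$ as $D'+D''$, where $D'$ is built
from creation operators and $D''$ from annihilation operators.

The spinor bundle has infinite rank, but $J$ singles out subbundles $\Sq^q$
of finite rank, whose fibres consist of the polynomials of degree at most
$q$. Korman \cite{Korman} observed on compact K\"ahler manifolds that the
solutions of $D\psi=0$ which are homogeneous of a given degree are
annihilated by the elliptic operator $[D',D'']$, and so form a finite
dimensional space. When several degrees are present, $D'\psi$ and $D''\psi$
can cancel without vanishing, and this argument no longer applies. Cahen,
Gutt, La Fuente Gravy and Rawnsley \cite[Theorem~4.2]{CGLR} proved that the
kernel of $D$ on sections of $\Sq^q$ is nevertheless finite dimensional, on
any compact symplectic manifold and for any $\MUc$-connection with vanishing
torsion vector. Their proof splits the equation by degree, uses the result
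of \cite{CGR} that $D''$ is then the adjoint of $D'$, applies the finiteness
theorem for elliptic operators to $D''D'$, and ends with a descending
induction.

Theorem~\ref{thm:main} recovers their result without any of these four
steps, and without the torsion hypothesis. If $D\psi=0$, then $D'\psi$ and
$D''\psi$ have the same $L^2$ norm. But the difference of the squares of
these norms is a positive multiple of $\|\nabla\psi\|^2$, up to terms of
lower order (Proposition~\ref{prop:identity}). So on the kernel the
derivatives of $\psi$ are controlled by $\psi$ itself, and this forces the
dimension to be finite (Lemma~\ref{lem:finite}).

The ingredients are known. Proposition~\ref{prop:identity} is an integrated
form of the leading term of the Weitzenb\"ock formula of
\cite{Habermanns,CGR}. Lemma~\ref{lem:finite} is a case of Rellich's lemma,
with its usual proof by Fourier series (compare \cite[Chapter~6]{Warner}).
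Both are proved here. Our contribution is to notice that they suffice: the
quadratic form of the commutator vanishes on the kernel, even where the
commutator does not. The same idea underlies the virial theorem and Mourre's
method of positive commutators \cite{Mourre}.

\section{The Fock representation}

We follow the conventions of \cite{CGR,CGLR}. Fix $\hbar>0$, a symplectic
vector space $(V,\Omega)$ of dimension $2n$, and a positive compatible
complex structure $j$ on it. Then $(V,j)$ has the Hermitean product
$\langle v,w\rangle=\Omega(v,jw)-i\Omega(v,w)$, which reads
$\sum_k v^k\overline{w^k}$ in unitary coordinates. Let $\Pol^q$ be the space
of holomorphic polynomials on $(V,j)$ of degree at most $q$, with the inner
product and norm
\[
(f_1,f_2)=(2\pi\hbar)^{-n}\int_V f_1(z)\overline{f_2(z)}\,
e^{-|z|^2/2\hbar}\,dz,\qquad |f|^2=(f,f).
\]

\begin{definition}
For $v\in V$, the \emph{creation} and \emph{annihilation operators} are
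\[
(c(v)f)(z)=\frac{1}{2\hbar}\langle z,v\rangle f(z),\qquad
a(v)f=\sum_k v^k\frac{\partial f}{\partial z^k},
\]
and \emph{Clifford multiplication} is $cl(v)=c(v)-a(v)$.
\end{definition}

\begin{lemma}\label{lem:ccr}
For every $v\in V$ and every polynomial $f$,
\[
2\hbar\left(|c(v)f|^2-|a(v)f|^2\right)=|v|^2|f|^2 .
\]
\end{lemma}

\begin{proof}
Integration by parts gives $(c(v)f_1,f_2)=(f_1,a(v)f_2)$ for all polynomials
$f_1,f_2$. The Leibniz rule gives
$a(v)c(v)f-c(v)a(v)f=\frac{1}{2\hbar}|v|^2f$. Take the inner product of this
relation with $f$.
\end{proof}

The group $\MUc$ is the part of $\Mpc$ lying over the unitary group
$U(V,\Omega,j)$. It is identified with $U(V,\Omega,j)\times U(1)$, and a pair
$(k,\lambda)$ acts on $V$ by $k$ and on polynomials by
$f\mapsto\lambda\, f\circ k^{-1}$. This action is unitary on each $\Pol^q$,
and the maps $c$ and $a$ are equivariant.

\section{Symplectic Dirac operators}

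\subsection{Definitions}

Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n$, without
boundary. Choose an $\Mpc$-structure $P$ and a positive compatible almost
complex structure $J$, and give $M$ the metric $g(X,Y)=\omega(X,JY)$. The
part of $P$ lying over the unitary frames is a principal $\MUc$-bundle $P_J$
with $TM=P_J\times_{\MUc}V$. The \emph{polynomial spinor fields of degree at
most $q$} form the space $\Gamma(\Sq^q)$ of smooth sections of the finite
rank Hermitean bundle
\[
\Sq^q=P_J\times_{\MUc}\Pol^q .
\]
By equivariance, $c$ and $a$ define maps $C(X),A(X):\Sq^q_x\to\Sq^{q+1}_x$
for $X\in T_xM$. A connection on $P_J$, called an \emph{$\MUc$-connection},
induces a covariant derivative $\nabla$ on $\Sq^q$.

\begin{definition}
Let $e_r$ be a local frame of $TM$, and define $e^r$ by
$\omega(e_r,e^s)=\delta_r^s$. The \emph{Dirac--Dolbeault operators}
$\Gamma(\Sq^q)\to\Gamma(\Sq^{q+1})$ are
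\[
D'\psi=\sum_r C(e_r)\nabla_{e^r}\psi,\qquad
D''\psi=-\sum_r A(e_r)\nabla_{e^r}\psi .
\]
The \emph{symplectic Dirac operator} and its \emph{$J$-twisted} version are
\[
D=D'+D'',\qquad D_J=-iD'+iD''.
\]
\end{definition}

We write $(\cdot,\cdot)_M$ and $\|\cdot\|$ for the $L^2$ product and norm of
sections, and put $\|\psi\|_1^2=\|\psi\|^2+\|\nabla\psi\|^2$. A differential
operator of order at most one is a bundle map applied to
$(\psi,\nabla\psi)$. As $M$ is compact, it is therefore bounded from
$\|\cdot\|_1$ to $\|\cdot\|$.

\subsection{A criterion for finite dimensionality}

\begin{lemma}\label{lem:finite}
Let $K\subset\Gamma(\Sq^q)$ be a linear subspace. If there is a constant
$\kappa>0$ with $\|\psi\|_1\le\kappa\|\psi\|$ for all $\psi\in K$, then $K$
is finite dimensional.
\end{lemma}

\begin{proof}
Take a finite partition of unity $\{\chi_i\}$, with each $\chi_i$ compactly
supported in a chart $(0,2\pi)^{2n}$ over which $\Sq^q$ is trivialised.
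Extended periodically, the components of all the $\chi_i\psi$ make up one
smooth map $u_\psi:(\R/2\pi\Z)^{2n}\to\C^N$, depending linearly on $\psi$.
Since the supports are compact, there is a constant $b$, independent of
$\psi$, with $\|\psi\|\le b\|u_\psi\|$ and $\|du_\psi\|\le b\|\psi\|_1$.

Fix $\ell>b^2\kappa$. If $\psi\in K$ and the Fourier coefficients
$\widehat{u}_\psi(p)$ vanish for all $p\in\Z^{2n}$ with $|p|<\ell$, then
Parseval's identity gives
\[
\ell\,\|u_\psi\|\le\|du_\psi\|\le b\kappa\|\psi\|\le b^2\kappa\|u_\psi\|,
\]
so $u_\psi=0$ and $\psi=0$. Thus these finitely many coefficients define an
injective linear map on $K$.
\end{proof}

\subsection{The kernels of $D$, $D_J$ and $D'$}

\begin{proposition}\label{prop:identity}
There is a differential operator $R$ of order at most one on $\Sq^q$ such
that, for all $\psi\in\Gamma(\Sq^q)$,
\begin{equation}\label{eq:identity}
\|\nabla\psi\|^2=2\hbar\left(\|D'\psi\|^2-\|D''\psi\|^2\right)
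+(R\psi,\psi)_M .
\end{equation}
\end{proposition}

\begin{proof}
With stars denoting formal adjoints, \eqref{eq:identity} holds for
\[
R=\nabla^*\nabla-2\hbar\left((D')^*D'-(D'')^*D''\right).
\]
We check that the second order terms of $R$ cancel.

The symbol $Q[\xi]$ of a first order operator $Q$ is defined by
$Q(u\psi)=uQ\psi+Q[du]\psi$ for real functions $u$. In local coordinates,
integration by parts shows that the second order part of $Q^*Q$ is
$-\sum_{\mu,\nu}Q[dx^\mu]^*Q[dx^\nu]\,\partial_\mu\partial_\nu$. Since
partial derivatives commute, this part is determined, linearly, by the
Hermitean forms $f\mapsto|Q[\xi]f|^2$ for $\xi\in T^*M$. For our three
operators,
\[
\nabla[\xi]f=\xi\otimes f,\qquad
D'[\xi]=C(\xi^\sharp),\qquad D''[\xi]=-A(\xi^\sharp),
\]
where $\xi^\sharp=\sum_r\xi(e^r)e_r$. We have
$\xi=\omega(\xi^\sharp,\cdot)=g(J\xi^\sharp,\cdot)$, so
$|\xi^\sharp|=|\xi|$. The forms corresponding to $R$ are therefore
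\[
|\xi^\sharp|^2|f|^2
-2\hbar\left(|C(\xi^\sharp)f|^2-|A(\xi^\sharp)f|^2\right),
\]
and they vanish by Lemma~\ref{lem:ccr}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(M,\omega)$ be a compact symplectic manifold, and choose arbitrarily
\begin{itemize}
\item an $\Mpc$-structure $P$;
\item a positive compatible almost complex structure $J$;
\item an $\MUc$-connection on $P_J$.
\end{itemize}
For every integer $q\ge0$, the kernels of $D$, $D_J$ and $D'$ in
$\Gamma(\Sq^q)$ are finite dimensional.
\end{theorem}

\begin{proof}
On these three kernels $D'\psi$ equals $-D''\psi$, $D''\psi$ and $0$
respectively. In each case $\|D'\psi\|\le\|D''\psi\|$, so
\eqref{eq:identity} gives
\[
\|\psi\|_1^2\le\|\psi\|^2+\|R\psi\|\,\|\psi\|
\le\kappa\,\|\psi\|_1\|\psi\|,
\]
with $\kappa$ independent of $\psi$ because $R$ has order at most one. Hence
$\|\psi\|_1\le\kappa\|\psi\|$, and Lemma~\ref{lem:finite} applies.
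\end{proof}

\begin{remark}
The statement does not extend to $D''$, which annihilates every section of
the line bundle $\Sq^0$. Nor can the bound on the degree be dropped, as the
computations for $\C P^n$ in \cite{CGLR} show.
\end{remark}

\begin{remark}
The proof tolerates terms of order zero. Let $B:\Sq^q\to\Sq^{q'}$ be any
bundle map, and suppose that $(D+B)\psi=0$. Then
\[
\|D'\psi\|^2-\|D''\psi\|^2
=\operatorname{Re}\,\bigl(D\psi,(D'-D'')\psi\bigr)_M
\le\|B\psi\|\,\|(D'-D'')\psi\|,
\]
which is at most a constant times $\|\psi\|\,\|\psi\|_1$. As before,
\eqref{eq:identity} and Lemma~\ref{lem:finite} show that the kernel of $D+B$
in $\Gamma(\Sq^q)$ is finite dimensional. In particular, so is every
eigenspace of $D$ in $\Gamma(\Sq^q)$.
\end{remark}

\end{document}
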